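\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\begin{center}
{\LARGE \bf A protected exchange gate for\\ electron spins on liquid helium}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Two electrons held in one dot on a helium surface stay half a micron apart and form a nearly rigid rotor. We show that letting this rotor turn freely for about 4~ns performs a $\sqrt{\rm SWAP}$ gate on the spins, with an exchange angle fixed by the parity of the angular momentum. Neither a magnetic field gradient nor a Rydberg excitation is needed. We derive a closed expression for the error caused by ripplons and phonons, and reduce the ripplon part twentyfold by spinning the pair at half-integer flux. The calculated infidelity at 10~mK is $3\times10^{-4}$, against about $10^{-2}$ for the best earlier estimate known to us that includes decoherence. The same motion gives a repeatable singlet-triplet measurement, whose accuracy is not limited by the excitations of helium.
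\end{abstract}

\section{Introduction}

A quantum computer needs qubits that can be coupled strongly to each other while staying weakly coupled to everything else. Platzman and Dykman proposed to use the two lowest Rydberg states of electrons on superfluid helium \cite{PD}. They estimated a working frequency of $10^9$~s$^{-1}$ and a relaxation rate at least five orders of magnitude lower. The excited state has since been found to decay in about $1\,\mu$s \cite{decay}, which reduces this ratio to $10^3$. States of in-plane motion are dephased by ripplons \cite{DP25}. Two-qubit gates on such states have been simulated with errors of $(1-4)\times10^{-3}$ before any decoherence is included \cite{Leinonen}.

The electron spin is a far better memory, with a predicted coherence time above 100~s \cite{Lyon}, but spins are hard to couple. The usual remedy is a nonuniform magnetic field that mixes spin and charge \cite{Schuster}. It leads to a gate rate of $5\times10^5$~s$^{-1}$ \cite{D23}, or to a faster gate that passes through the excited Rydberg state and has an estimated error of about $10^{-2}$ \cite{Kawakami}. The latter is the best estimate we know, with decoherence included, for a gate between two electrons on helium.

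We show that the spins can be entangled in nanoseconds without any spin-dependent force, through a revival of the rotational wave packet of the pair. The calculated error is $3\times10^{-4}$ for $\sqrt{\rm SWAP}$, or about $6\times10^{-4}$ for the two such gates that make a CNOT \cite{Loss}. The interaction is switched off between gates, and no new channel of spin relaxation is opened.

The closest earlier work is that of Roos {\it et al.} \cite{Roos}. They noted that a two-ion rotor could give a $\sqrt{\rm SWAP}$ if the singlet and triplet were mapped adiabatically onto different motional states and left to accumulate a dynamical phase. In our gate the phase is quantized, and a small timing error only displaces the wave packet. Spinning ion rotors \cite{Urban} and their Aharonov--Bohm effect \cite{Noguchi} have been studied experimentally. The revival identity we use is well known \cite{revival}, and it underlies protected gates proposed for superconducting circuits \cite{BKP}. What is new here is its use as a spin gate, the theory of the gate error, and the suppression of this error on helium.

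Below we describe the pair and its coupling to helium, construct the gate, calculate its error, and discuss the readout.

\section{An electron pair on helium}

Both electrons remain in the ground state of motion normal to the surface, $\propto z\exp(-z/r_B)$, with $r_B=76$~\AA\ and binding energy $R=\hbar^2/2mr_B^2$. The pressing field is set to zero. The electrons share a round parabolic dot of frequency $\omega$, in a weak uniform field $B_\perp$ with cyclotron frequency $\omega_c$. The center of mass separates. For angular momentum $\hbar\ell$, the relative coordinate ${\bf r}=(r,\varphi)$ moves in the potential
\[
W(r)=\frac{(\hbar\ell-m\omega_cr^2/4)^2}{mr^2}+\frac{m\omega^2r^2}{4}+\frac{e^2}{r}.
\]
We define the size of the pair $d$, its rotational constant $b$, the dimensionless flux $f$, and the stiffness $N$ by
\[
d^3=2e^2/m\omega^2,\qquad b=\hbar/md^2,\qquad f=\omega_c/4b,\qquad N=\omega/b .
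\]
For $r=d(1+\zeta)$ and $N\gg |\ell|,f$, we have $W/\hbar b\approx{\rm const}+(\ell-f)^2-2(\ell^2-f^2)\zeta+\frac34N^2\zeta^2$. Minimizing over $\zeta$ gives the rotational band familiar from two-electron dots \cite{rotor},
\begin{equation}\label{band}
E_\ell=\hbar b\left[(\ell-f)^2-\frac{4(\ell^2-f^2)^2}{3N^2}\right].
\end{equation}
Zero-point motion changes $b$ by a relative amount $\sim1/N$. We take $\omega/2\pi=10$~GHz, so that $d=0.504\,\mu$m, $b=4.55\times10^8$~s$^{-1}$ and $N=138$. Exchange of the electrons is the rotation $\varphi\to\varphi+\pi$. Singlets therefore have even $\ell$, and triplets odd $\ell$.

The dot and the partner electron add a term $-\frac54m\omega^2z^2$ to the vertical potential. The WKB exponent for escape through the resulting barrier is 21, which gives an escape probability of only $\sim2\times10^{-6}$ per gate.

If the dot is made elliptic, the pair is pinned by the potential $-\lambda\cos2\varphi$, with $\lambda=\hbar N(\omega_y-\omega_x)/4$. In the harmonic approximation the ground state in one well is
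\begin{equation}\label{packet}
g(\varphi)\propto e^{i\ell_0\varphi-\Delta^2\varphi^2},\qquad
P(\ell)=\frac{e^{-(\ell-\ell_0)^2/2\Delta^2}}{\sqrt{2\pi}\,\Delta}.
\end{equation}
Here $P$ is the distribution of angular momentum, $\ell_0$ equals the flux of the pinned pair, and $\Delta^4=\lambda/2\hbar b$. The libration frequency is $4\Delta^2b$. Tunneling between the two wells gives an exchange frequency $J\approx32(2/\pi)^{1/2}b\,\Delta^3\exp(-4\Delta^2)$, the asymptotic width of the lowest Mathieu band \cite{Koch}. Pinning thus turns the exchange off exponentially.

The excitations of helium act on each electron as a random potential with correlator $(2\pi)^{-2}\int d^2q\,d\Omega\,S(q,\Omega)\exp(i{\bf qr}-i\Omega t)$. If ${\bf X}$ is the center of mass,
\[
e^{i{\bf qr}_1}+e^{i{\bf qr}_2}=2e^{i{\bf qX}}\sum_u(-1)^uJ_{2u}(qr/2)\,e^{-2iu(\varphi-\varphi_{\bf q})}.
\]
Within the band (\ref{band}) the coupling therefore has the form $\hbar b\sum_uV_ue^{-2iu\varphi}$. Let $v_u(\nu)$ be the spectral density of $V_u$ for transferring an energy $\hbar b\nu$ to the helium. It equals $4(\hbar^2b)^{-1}\int(q\,dq/2\pi)\,S\,|\langle e^{i{\bf qX}}J_{2u}\rangle|^2$, with the average taken over zero-point vibrations.

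We write $q^2=q_r^2+(4u/d)^2$ and $l_0^2=\hbar/4m\omega$. The center of mass gives the factor $\exp(-q^2l_0^2)$. The variance of $r/2$ is $l_0^2/\sqrt3\ll d^2$. In this limit the Debye asymptotic form of $J_{2u}$, averaged over its oscillations, gives $\langle J_{2u}\rangle^2=(2/\pi q_rd)\exp(-q_r^2l_0^2/\sqrt3)$. Hence
\begin{equation}\label{v}
v_u(\nu)=\frac{4\,e^{-4u^2/N}}{\pi^2\hbar^2bd}\int_0^\infty dq_r\,e^{-q_r^2a^2}S(q,b\nu),
\end{equation}
where $a=(1+3^{-1/2})^{1/2}l_0=27$~nm.

The {\bf ripplons} have frequencies $\omega_q=(\sigma q^3/\rho)^{1/2}$, with $\sigma=0.37$~erg/cm$^2$ and $\rho=0.145$~g/cm$^3$. The electron energy per unit surface displacement is \cite{Shikin}
\[
F_q=Rr_Bq^2w(qr_B/2),\qquad
w(y)=\frac{\ln[(1+\sqrt{1-y^2})/y]}{(1-y^2)^{3/2}}-\frac1{1-y^2}.
\]
The maxima of $yw^2$ and $yw$ lie near $y=0.12$ and $y=0.6$. They give $F_q^2\le0.84R^2r_Bq^3$ and $F_q\le0.71Rq$. At $T=10$~mK the relevant ripplons are classical, and $S=(F_q^2k_BT/2\sigma q^2)\sum_\pm\delta(\Omega\mp\omega_q)$. We insert the first bound in (\ref{v}) and bound the mean of $q$ by its root mean square, $q_u=[(4u/d)^2+1/2a^2]^{1/2}$. The total weight is then
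\begin{equation}\label{vr}
\bar v_u=\int v_u\,d\nu\le\frac{1.68\,R^2r_Bk_BT\,q_u}{\pi^{3/2}\hbar^2b^2\sigma ad}\,e^{-4u^2/N}
=2.42\times10^{-3}(u^2+10.9)^{1/2}e^{-4u^2/N}.
\end{equation}
These weights are below $10^{-2}$, and they are the small parameters of our perturbation theory.

The {\bf phonons} both displace the surface and modulate the dielectric constant \cite{DPS}. Let $Q=\Omega/c_s=(q^2+Q_z^2)^{1/2}$, with sound velocity $c_s=238$~m/s. A mode with surface amplitude $\xi$ has the displacement field $\nabla[\xi Q_z^{-1}\sin(Q_zz)e^{i{\bf qr}}]$. Quantizing these modes gives $S=\hbar Q_zF_{\rm ph}^2/\pi\rho\Omega^2$ for emission, with $F_{\rm ph}$ the electron energy per unit $\xi$. Absorption is frozen out.

A density wave $\delta\rho$ in a layer of thickness $dh$, at a distance $h$ from the electron, changes the polarization energy by $-2Rr_B(\delta\rho/\rho)\,qK_1(qh)\,dh/h$. We use $qK_1(qh)/h=\int_q^\infty d\kappa\,(\kappa^2-q^2)^{1/2}e^{-\kappa h}$, integrate over depth and average over $z$. This gives
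\[
F_{\rm ph}=F_q+2Rr_BQ^2\int_q^\infty\frac{(\kappa^2-q^2)^{1/2}\,d\kappa}{(\kappa^2+Q_z^2)(1+\kappa r_B/2)^3}.
\]
Changing the variable to $(\kappa^2-q^2)^{1/2}$ shows that, for given $Q$, the integral is largest at $q=0$. The function $y\int_0^\infty t\,dt/[(t^2+y^2)(1+t)^3]$ has a maximum of 0.158 near $y=0.45$. It follows that $F_{\rm ph}\le R(0.71q+0.64Q)$ and $Q_zF_{\rm ph}^2\le0.93R^2Q^3$. For phonons, then,
\begin{equation}\label{vp}
v_u(\nu)\le\frac{1.86\,R^2\nu}{\pi^{5/2}\hbar\rho c_s^3ad}\,e^{-4u^2/N}=4.24\times10^{-7}\,\nu\,e^{-4u^2/N},\qquad\nu>0.
\end{equation}

\section{Gates using rotating pairs}

Each qubit is an electron spin. Electrons can be brought together and separated by clocked electrodes \cite{Bradbury}, and one-qubit gates can be done by spin resonance \cite{Lyon}. The magnetic interaction within a pair is below 1~Hz, and precession in a uniform field commutes with exchange. We therefore take the Hamiltonian to be independent of spin.

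A {\bf two-qubit gate} consists of making the dot round and then restoring the pinning. The dot frequency may vary in between. The rigid rotor evolves with the operator $\exp(-i\tau\ell^2+i\omega_ct\,\ell/2)$, where $\tau=\int b\,dt$. The second term is a known rotation, and we restore the pinning along the rotated axis. Since $\ell^2$ equals 0 or 1 modulo 4, for $\tau=\pi/2$ the remaining factor is
\begin{equation}\label{gate}
G=e^{-i\pi\ell^2/2}=\Pi_s-i\Pi_t=-i\sqrt{\rm SWAP},
\end{equation}
where $\Pi_{s,t}$ project on the singlet and triplet. This holds for any orbital state. The packet spreads over the whole circle and reassembles after a time $\pi/2b=3.5$~ns, with the spins entangled.

The fidelity of the gate is determined by a single probability. Let ${\cal P}$ and ${\cal S}$ exchange the coordinates and the spins. The initial state is $2^{-1/2}(1-{\cal PS})\psi\chi$. Here $\chi$ is the state of the qubits, and $\psi$ describes the orbital motion and the helium and is confined to $|\varphi|<\pi/2$. Write the true evolution operator, with the known rotation removed, as $G\tilde U$. Both factors commute with ${\cal P}$. We decompose $\tilde U\psi=\psi_0+{\cal P}\psi_1$, with $\psi_{0,1}$ confined to $|\varphi|<\pi/2$. Apart from $G$, the final state is then
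\[
2^{-1/2}(1-{\cal PS})(\psi_0\,\chi-\psi_1\,{\cal S}\chi).
\]
The singlet and triplet are accompanied by the unit vectors $\psi_0\pm\psi_1$. Their overlap has real part $1-2p$, where $p=\|\psi_1\|^2$. A state with singlet weight $n_s$ thus has fidelity $1-4n_s(1-n_s)p$. The mean of $n_s(1-n_s)$ over pure two-qubit states is $\frac14-\frac1{10}$, so the average infidelity is exactly
\begin{equation}\label{fid}
1-\bar{\cal F}=3p/5 .
\end{equation}
Here $p$ is the probability that the residual motion $\tilde U$ turns the pair end over end. Any other disturbance of the orbital state leaves the spins unaffected.

This is the origin of the {\bf protection} against control errors. Suppose the packet (\ref{packet}) acquires an extra factor $\exp[-i(\theta j+\beta j^2+\gamma j^3)]$, with $j=\ell-\ell_0$. Multiplying the wave function by $e^{y\varphi}$ shifts $j\to j+iy$ in its Fourier transform. A Gaussian integral then gives
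\begin{equation}\label{tail}
M(y)\equiv e^{-\pi|y|}\langle e^{2y\varphi}\rangle
=D^{-1/2}\exp\left[-\pi|y|+\frac{y^2}{2\Delta^2}+2\theta y-2\gamma y^3+\frac{8\beta^2\Delta^2y^2}{D}\right],
\end{equation}
provided $D=1-12\gamma\Delta^2y>0$. For $y>0$, the weights beyond $\pm\pi/2$ are at most $M(\pm y)$. Hence $p\le[M(y)^{1/2}+M(-y)^{1/2}]^2$, up to a relative correction $\sim e^{-2\pi y}$ from further windings. A relative error $\eta$ in $\tau$ gives $\theta=\pi\eta\ell_0$ and $\beta=\pi\eta/2$. The gate error stays exponentially small until the packet is pushed close to $\pm\pi/2$.

We now calculate the {\bf error due to scattering}, to lowest order in the coupling and for a rigid rotor. Consider a process with matrix element $V$, in which $\ell$ decreases by $2u$ and an energy $\hbar b\nu$ is given away. In the interaction picture its operator is
\[
Ve^{-2iu\varphi}e^{-4iu(\ell-x)\tau},\qquad x=f+u+\nu/4u.
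\]
The operator $e^{-i\alpha\ell}$ is a rotation by $\alpha$. With $\alpha=4u\tau$, the scattered wave is therefore
\[
\delta\psi(\varphi)=-\frac{iV}{4u}\,e^{-2iu\varphi}\int_0^{2\pi u}d\alpha\,e^{ix\alpha}\sum_ng(\varphi+2\pi n-\alpha).
\]
We need it for $\pi/2<\varphi<3\pi/2$. There, exactly $|u|$ terms of the sum have their peaks inside the integration range, and no peak lies within $\pi/2$ of its ends. Up to Gaussian tails $\sim\exp(-\pi^2\Delta^2/4)$, each of these terms gives $e^{ix(\varphi+2\pi n)}\hat g(x)$ and the others give zero. The Fourier transform obeys $|\hat g(x)|^2=2\pi P(x)$.

Processes with different $u$ do not interfere, because the helium is isotropic, and those with $u=0$ do not move the packet. Summing the geometric series over $n$ and integrating $|\delta\psi|^2$ over the half circle, we obtain
\begin{equation}\label{main}
p=\frac{\pi^2}{8}\sum_{u\ne0}\int d\nu\,v_u(\nu)\,\frac{P(x)\,I_u(x)}{u^2},\qquad I_u(x)=\frac{\sin^2\pi ux}{\sin^2\pi x}.
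\end{equation}

Equation (\ref{main}) shows how to suppress the ripplon error. Ripplons are slow, so that $x\approx f+u$, and the harmful events reverse the rotation of the pair. For integer $f$ the successive reflections add, and $I_u\sim u^2$. For half-integer $f$ they alternate in sign, and $I_u$ is of order one. The sum is then dominated by small $|u|$, and these terms can be removed by spinning the pair, which makes $P(f\pm1)$ small.

The pair can be spun by compressing the round dot. Compression conserves $\ell$ and reduces $f\propto d^2$. We take $B_\perp=26$~mT and release the pair from a 4~GHz dot, where $f=8.5$, with $\Delta^2=3$. After compression to 10~GHz we have $\ell_0=8.5$ and $f=2.5$. The dot is expanded again at the end of the flight.

Let $\ln d$ follow an error function of $\int\omega\,dt$ with rms width 2, so that a ramp takes about 0.2~ns. In linear response it excites the stretching mode, of frequency $\sqrt3\omega$, with probability $(\sqrt3N/4)(\delta\ln d)^2e^{-12}\approx2\times10^{-4}$. Such excitation changes $b$ by less than 1\% and is not itself an error. A ramp occupies $\delta\tau\approx0.05$. Scattering during it displaces the packet by $4u\,\delta\tau$, which is less than $\pi/2$ for the dominant terms $u\le7$. We therefore use (\ref{main}) with the parameters of the compressed dot.

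The ripplon terms are listed in Table~1. We use the bound (\ref{vr}) and evaluate $I_u$ at the typical frequency $\nu_u=\omega_{q_u}/b$. The sum is $p_{\rm r}\approx2.0\times10^{-4}$, and it stays below $4\times10^{-4}$ if the numerator of $I_u$ is replaced by 1. Both the spinning and the flux matter. The same sum is $4\times10^{-3}$ for a packet at rest, and $5\times10^{-3}$ for a spinning packet at integer $f$.

\begin{center}
\begin{tabular}{c|cccccccc}
$u$&1&2&3&4&5&6&7&8\\ \hline
$10^3\bar v_u$&8.1&8.3&8.3&7.9&7.0&5.8&4.5&3.3\\
$\nu_u$&0.50&0.60&0.74&0.93&1.15&1.41&1.69&2.00\\
$P(f+u)$&0.0036&0.016&0.051&0.118&0.195&0.230&0.195&0.118\\
$I_u$&1&0.22&0.73&0.46&0.40&0.83&0.06&1.04\\
$10^5p_u$&3.6&0.9&4.3&3.3&2.7&3.8&0.1&0.8
\end{tabular}
\end{center}
{\footnotesize Table 1. Ripplon contributions $p_u$ to Eq.~(\ref{main}) for $T=10$~mK, $f=2.5$, $\ell_0=8.5$ and $\Delta^2=3$.}

\bigskip

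A ripplon can also transfer rotational energy to one of the two center-of-mass modes. Such a process enters (\ref{main}) with $\nu\approx N\mp2f=133$ or 143, and with weight $\frac12q_u^2l_0^2\bar v_u\le4\times10^{-3}$. It requires $|x-f|\ge\nu^{1/2}\ge11.5$, which lies in the tail of $P$. The sum of $P(x)$ over $u$ and over both modes is $6\times10^{-3}$. With $I_u\le u^2$ this gives $p_{\rm v}\le3\times10^{-5}$. The next threshold, for the stretching mode, is $|x-f|=15.5$, where $P$ is negligible.

The phonon spectrum is smooth, so $I_u$ can be replaced by its mean value $|u|$. From (\ref{vp}) and (\ref{main}),
\[
p_{\rm ph}\le\frac{\pi^2}{2}\,(4.24\times10^{-7})\sum_{u>0}4u\,e^{-4u^2/N}\int_{f+u}^\infty dx\,(x-f-u)P(x).
\]
The sum equals 118, and $p_{\rm ph}\le2.5\times10^{-4}$.

There remains the stretching term in (\ref{band}), which we expand about $\ell_0$ to third order. Its linear and quadratic parts are removed by adjusting the final axis and lengthening the flight by 3\%. The cubic part has $|\gamma|=8\pi\ell_0/3N^2\approx0.004$. Equation (\ref{tail}) with $y=6$ gives a coherent error $p_{\rm c}<2\times10^{-5}$, or $p_{\rm c}<7\times10^{-5}$ if $\tau$ is wrong by 0.5\%. Altogether,
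\begin{equation}\label{total}
p=p_{\rm r}+p_{\rm v}+p_{\rm ph}+p_{\rm c}\approx5\times10^{-4},\qquad 1-\bar{\cal F}\approx3\times10^{-4}.
\end{equation}

Equation (\ref{total}) is a lowest-order calculation for an ideal dot, made with upper bounds on the couplings. It omits two-ripplon emission, which for in-plane states is weaker than phonon emission \cite{Schuster}. It also divides the scattered wave between the two wells according to its position at the end of the flight. If all of that wave were captured in the wrong well, the error would be about twice as large.

The pinned stages add little error. In the 4~GHz dot with $\Delta^2=3$ we have $J\approx10^5$~s$^{-1}$, which gives $(Jt/2)^2<10^{-6}$ in 10~ns. The libration period is 4~ns, and the coupling to resonant ripplons is cut off by $\exp(-q^2l_0^2)\approx10^{-5}$. If the pinning is lowered and raised over one or two periods, the whole cycle takes 10--20~ns. This is more than nine orders of magnitude shorter than the predicted spin coherence time.

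The most demanding requirement is the roundness of the dot. A residual pinning enters (\ref{main}) with $\bar v_{\pm1}=(\lambda/2\hbar b)^2$ and $\nu=0$. It adds $10^{-4}$ to $p$ when $|\omega_x-\omega_y|/\omega=6\times10^{-5}$, so the dot must be trimmed to this accuracy. In addition, any orbital energy left by imperfect pulses must be removed before it accumulates over many gates.

Half of the flight provides a {\bf measurement}. For $\tau=\pi/4$, the factor $e^{-i\pi\ell^2/4}$ equals $e^{i\pi\ell/2}$ for even $\ell$ and $e^{-i\pi/4}$ for odd $\ell$. The singlet thus reappears at a right angle to the triplet. This effect is known for the spin isomers of molecules \cite{Fleischer}, and a related readout by tunneling was proposed for square semiconductor dots \cite{Coello}. A potential $\propto\cos4\varphi$ captures the pair, and a charge sensor reads its axis. For $\Delta^2=3$ the packet has a weight of $7\times10^{-3}$ beyond $\pm\pi/4$, which sets the scale of the error in one round.

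Scattering, charge detection and cooling are all independent of spin. They conserve $\Pi_s$ and act trivially within the triplet, so the measurement can be repeated without damage. Suppose that each round, including detection, errs with probability at most $\varepsilon<1/2$, whatever the earlier outcomes. The number of errors $k$ in $n$ rounds then obeys $\langle\mu^k\rangle\le(1-\varepsilon+\varepsilon\mu)^n$ for $\mu\ge1$. Markov's inequality with $\mu=(1-\varepsilon)/\varepsilon$ shows that a majority vote errs with probability at most
\begin{equation}
[4\varepsilon(1-\varepsilon)]^{n/2}.
\end{equation}
For $\varepsilon=0.02$ and $n=13$ this is below $10^{-7}$. Singlet-triplet measurements on pairs of qubits are by themselves universal for quantum computation \cite{RV}. In this slower mode of operation, therefore, ripplons, phonons and charge noise set no lower limit on the error.

A rotating pair couples two spins on helium without mixing spin and charge. Its unitary gate does not reach the error of $10^{-5}$ originally expected of Rydberg qubits, but it improves by more than an order of magnitude on the estimate that allows for their observed decay. The measurement based on the same motion can go below $10^{-5}$, at the cost of speed. Both are driven by electrode voltages in a uniform field of a few tens of millitesla.

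\end{document}
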